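\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Symmetric Pseudo-Random Matrices\\ with the Optimal Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how close the spectrum of a symmetric circulant $n\times n$ sign matrix can be to Wigner's semicircular law. The smallest possible Kolmogorov distance is $\frac{1}{4\sqrt n}+O(n^{-1/2-c})$ for an absolute constant $c>0$. This accuracy is attained for all large $n$ by matrices whose eigenvalues lie inside the support of the law and whose Kolmogorov complexity, given $n$, is bounded. The result strengthens a theorem of Soloveychik, Xiang and Tarokh, recently given a deterministic proof by Chan, which provides convergence without a rate for $n=2^m-1$ at complexity $2\log_2 n$.
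\end{abstract}

\begin{IEEEkeywords}
Pseudo-random matrices, semicircular law, rate of convergence, Littlewood polynomials, discrepancy.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Sign Matrices with Semicircular Spectra}
The spectrum of a symmetric matrix with independent random entries $\pm\frac1{2\sqrt n}$ converges to the semicircular law $\mu_{sc}$ on $[-1,1]$ \cite{wigner}. For random symmetric \emph{circulant} matrices the limit is normal instead \cite{bose}. Soloveychik, Xiang and Tarokh \cite{sxt} discovered that circulant sign matrices of order $n=2^m-1$ built from Golomb sequences nevertheless have semicircular spectra. They stated almost sure convergence over an ensemble of shifts and conjectured convergence for the individual matrices. Chan \cite{chan} recently found errors in their moment computation and proved the conjecture. The eigenvalues are twisted Kloosterman sums, whose equidistribution is a theorem of Katz \cite{katz}.

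\subsection{Complexity and Speed of Convergence}
It is proposed in \cite{sxt} to judge a construction by its Kolmogorov complexity together with the speed at which its spectrum converges. Neither \cite{sxt} nor \cite{chan} bounds the distance between the spectrum and the limit. Quantitative equidistribution of Kloosterman sums over a field of size $q$ gives $q^{-1/4}$ in the Kolmogorov distance \cite{nied} and $q^{-1/3}$ in the Wasserstein distance \cite{ku,ffkw}; see also \cite{rahimi}.

We settle both sides of this comparison for circulant matrices. Over all symmetric circulant sign matrices $\A$ of order $n$, the spectral distribution functions satisfy
\begin{equation*}
\min_{\A}\ \sup_x|F_\A(x)-F_{sc}(x)|=\frac1{4\sqrt n}+O(n^{-1/2-c}).
\end{equation*}
There is no arithmetic condition on $n$, and bounded conditional complexity suffices.

\subsection{Flat Polynomials and the Method}
The lower bound is a short computation with two traces. For the upper bound we start from a sign polynomial whose modulus has a prescribed distribution on each of finitely many arcs. Here we extend the method of OpenAI's construction of flat Littlewood polynomials \cite{oai}. This gives a small constant error and no rate.

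We then correct the error in stages, using a shrinking set of eigenvalues held in reserve near frequency zero. The corrections are converted to signs by a form of dithered noise-shaping quantization, an idea from signal processing \cite{dither}. Its noise has a predictable variance and vanishes at frequency zero, which protects the eigenvalues closest to $\pm1$. Finally, sparse random sign changes equidistribute the spectrum on the finest scale.

Section \ref{sec:not} fixes notation and Section \ref{sec:poly} states the tools on sign polynomials. Section \ref{sec:con} describes the construction, and Section \ref{sec:main} contains the main results. Sections \ref{sec:kc} and \ref{sec:rel} discuss complexity and related models. The longer proofs are in the Appendix.

\section{Notation}\label{sec:not}
Let $\mathcal S_n$ be the set of symmetric circulant $n\times n$ matrices with entries $\pm\frac1{2\sqrt n}$, and $\mu_\A$ the empirical spectral measure of $\A$. We identify densities with measures and write $y=1-x^2$, so that $\mu_{sc}$ is $f_{sc}=\frac2\pi\sqrt y$. For a signed measure $\mu$ and a function $E$ on $[-1,1]$, put
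\begin{equation*}
\|\mu\|_K=\sup_x|\mu(-\infty,x]|,\qquad \|E\|_r=\sup_x y^{2/3}|E^{(r)}(x)|.
\end{equation*}
The distance to the nearest integer is $\|\cdot\|_\T$. We fix an even smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$.

Let $N=\lfloor\frac{n-1}2\rfloor$, $\omega_k=2k/n$ and $\av{b_k}=\frac1N\sum_{k=1}^Nb_k$. For $\mathbf a\in\R^N$ and $\omega\in[0,1]$, set
\begin{equation*}
\hat{\mathbf a}(\omega)=\frac1{\sqrt n}\sum_{t=1}^Na_t\cos\pi\omega t,\qquad
\lambda(\omega)=\hat{\mathbf a}(\omega)+\frac{1+\mathbf 1_{2|n}\cos(\pi\omega n/2)}{2\sqrt n}.
\end{equation*}
Consider the circulant matrix with first row $\frac1{2\sqrt n}(1,a_1,\dots,a_N,1,a_N,\dots,a_1)$, the middle $1$ being present only for even $n$. Its eigenvalues are $\lambda_k=\lambda(\omega_k)$, $1\le k\le N$, each twice, together with $\lambda(0)$ and, for even $n$, $\lambda(1)$. A pair $(1,-1)$ at positions $t,t+1$ has transform
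\begin{equation*}
u_t(\omega)=2n^{-1/2}\sin(\pi\omega/2)\sin\pi\omega(t+\tfrac12),
\end{equation*}
and Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_t\av{b_ku_t(\omega_k)}^2\le\frac Cn\av{\omega_k^2b_k^2}.
\end{equation}

Absolute constants are chosen first, then a small constant $w_1$, and then $n$ is taken large. Implied constants are absolute, except that in terms containing a negative power of $n$ they may depend on $w_1$.

\section{Rounding and Littlewood Polynomials}\label{sec:poly}
\begin{lemma}[\cite{spencer,lm}]\label{lem:spencer}
For $M\le K$ and $v_1,\dots,v_M\in[-1,1]^K$ there are signs with $\|\sum\pm v_i\|_\infty\le C\sqrt{M\log(2K/M)}$.
\end{lemma}

We need to know that such outcomes are not too rare. The next lemma combines the counting argument of \cite{spencer} with the binary rounding of \cite{lsv}.

\begin{lemma}\label{lem:ball}
Let $X_1,\dots,X_M\in\R^K$, $M\le K$, be independent and centered, each taking its values on a path of $\ell^\infty$-length at most $1$. If $L\ge C\sqrt{\log(2K/M)}$, then
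\begin{equation*}
\PP\Big(\big\|\sum X_i\big\|_\infty\le L\sqrt M\Big)\ge\exp\big(-CKe^{-cL^2}-CK^{3/4}\big).
\end{equation*}
\end{lemma}

A Littlewood polynomial of length $L$ is $P(z)=\sum_{t<L}\pm z^t$. Write $\tilde P(\omega)=|P(e^{i\pi\omega})|/\sqrt L$.

\begin{lemma}\label{lem:poly}
Partition $[0,1]$ into finitely many intervals $I$, and let $\nu_I$ be finitely supported laws on $[0,\infty)$ with second moment $1$. For $\varepsilon>0$ and all large $L$ there is a Littlewood polynomial $P$ of length $L$ such that, for every $I$,
\begin{enumerate}
\item $\tilde P\le\max\operatorname{supp}\nu_I+\varepsilon$ on $I$;
\item for each atom $A$ of $\nu_I$, the set $\{\omega\in I:|\tilde P(\omega)-A|\le\varepsilon\}$ has measure at least $|I|\nu_I(A)-\varepsilon$.
\end{enumerate}
If $L$ is even, we may also require $P(1)=0$.
\end{lemma}

Both lemmas are proved in the Appendix. We also use the Rudin-Shapiro signs $\epsilon_i$, which satisfy $|\sum_{i\le T}\epsilon_iz^i|\le C\sqrt T$ for all $T$ and $|z|=1$ \cite{rudin}.

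\section{The Construction}\label{sec:con}
\subsection{Parameters}
No exponent below has been optimized. Put $\sigma=n^{-10^{-6}}$. Choose $\gamma\in[1.005,1.01]$ and $J=O(\log\log n)$ so that the sequence $w_{j+1}=w_j^\gamma$ satisfies $w_J^{1.05}=n^{-1/2}\sigma^{-40}$. Then $n^{-0.477}<w_J<n^{-0.476}$. Set
\begin{equation*}
\delta_j=w_j^{0.001},\quad M_j=2\lfloor\delta_jn/2\rfloor,\quad \kappa_j=w_j^{1.02},\quad d_j=\kappa_j^{6/7},\quad \ell_j=\lceil w_j^{-0.8}\rceil .
\end{equation*}
With $\Lambda=10^4$ and $m=\Lambda(2\Lambda+2)+1$, define
\begin{equation*}
r_j=f_{sc}\cdot\big(1-(1-\kappa_jy^{-7/6})_+^m\big),\qquad h_j=r_j-r_{j+1}\ge0 .
\end{equation*}
The \emph{reserve} $r_j$ is the part of the semicircle still to be supplied before stage $j$. It equals $f_{sc}$ for $y\le d_j$, and $h_j$ is supported in $\{y\ge d_{j+1}\}$. For $r\le2$ and fixed $c>0$,
\begin{equation}\label{reserve}
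\|r_j\|_0\le C\kappa_j,\qquad\|h_j\|_r\le C\kappa_jd_{j+1}^{-r},\qquad r_j\ge h_j\ge c'\kappa_jy^{-2/3}\ \text{ for }y\ge cd_j .
\end{equation}
Fix a smooth radial probability density $\tilde f_0$ on the disc of radius $0.1$, and let $f_0$ be its projection to the real axis.

\subsection{States, Layers and Closing}
A \emph{state} is a vector $\mathbf a\in\R^N$ of the following form. For $1\le i\le M_1$, positions $5i-2,\dots,5i+2$ form \emph{block} $i$. A block is either \emph{open}, with five equal entries, or \emph{closed}, with sign entries. The blocks are followed by $T=\lfloor w_1^{20}n\rfloor$ consecutive \emph{pairs} $(1-2p)(\epsilon_i,-\epsilon_i)$, where $p<\frac12$ solves $8p(1-p)T=\sigma^2n$. All other entries are signs.

Write the block sums as $q_i=2(Y_i-Y_{i-1})$ with $Y_0=0$. Initially all blocks are open and zero, and $Y_0,Y_{M_1}$ are declared \emph{fixed}. We use two operations.

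\emph{Adding a layer.} A layer is a vector that is constant on blocks, is supported on the open blocks, and has sum zero on each maximal interval of them. Adding it changes no fixed $Y_i$. All our layers together will change each $q_i$ by less than $1$.

\emph{Closing a set of blocks.} First, each unfixed $Y_i$ at an end of one of these blocks is rounded independently and becomes fixed. If $Y_i=z+\theta$ with $z\in\mathbb Z+i/2$ and $|\theta|\le\frac12$, the new value is $z\pm1$ with probability $\frac12(\theta\pm\frac12)^2$, and $z$ otherwise. The error has mean $0$, variance $\frac14$ and size at most $\frac32$. Neighboring open blocks stay constant, with their new sums. Each block being closed now has an odd sum of absolute value less than $7$. Second, we fill it independently with a uniformly random sign vector having that sum.

\subsection{The Forecast}
For $j<J$, split the frequencies $\omega_k\in[w_{j+1},w_j)$ into \emph{runs} of $\ell_j$ consecutive frequencies, leaving between $\ell_j$ and $2\ell_j$ unused at each end. We also regard runs as intervals. We will designate $\lfloor N\ell_j^{-1}\int h_j\rfloor$ of them as \emph{control runs}. Their frequencies, together with any $\lfloor N\int r_J\rfloor$ frequencies below $w_J$, form the set $\mathcal C$. The function $\lambda=\lambda^0$ of the initial state will satisfy, for an absolute $c_0\in(0,\frac14)$,
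\begin{equation}\label{base}
\begin{gathered}
|\lambda^0(\omega)|\le1-2c_0\max(\omega,d_1),\qquad |\lambda^0|\le0.8\text{ on }[0,w_1],\qquad|\lambda^0|\le Cw_J^{0.98}\text{ on }[0,w_J],\\
|\lambda^0|\le Cw_j^{0.98}\text{ on the control runs in }[w_{j+1},w_j)\text{ and their neighbors}.
\end{gathered}
\end{equation}

Let $D(\omega)=\frac{\sin(5\pi\omega/2)}{5\sin(\pi\omega/2)}$, and put
\begin{equation*}
V=2D^2\sin^2\tfrac{5\pi\omega}2+\tfrac{23}8(1-D^2),\qquad U=\tfrac54(1-D^2).
\end{equation*}
Both are of order $\omega^2$ on $[0,1]$, with integrals $\frac52$ and $1$. For a state with $M$ open blocks, define at level $j$
\begin{equation}\label{var}
\begin{gathered}
\mathcal E=\frac1{10n}\sum_{i\text{ open}}q_i^2,\qquad \mathcal P_j=\int x^2r_j+\Big(w_j-\int r_j\Big)\int x^2f_0,\\
v(\omega)=\frac MnV(\omega)-(\mathcal E+\mathcal P_j)U(\omega)+\sigma^2\sin^2\frac{\pi\omega}2 .
\end{gathered}
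\end{equation}
Here $\mathcal P_j$ is the planned energy of the future layers and $v$ is the variance of all future noise. For our states, $v\asymp(M/n+\sigma^2)\omega^2$. Let $\mathcal N_k$ be the normal density with mean $\lambda_k$ and variance $v(\omega_k)$, multiplied by the cutoff $\chi\big((x-\lambda_k)/(\omega_kv(\omega_k))^{1/3}\big)$. The \emph{forecast} of level $j$ is
\begin{equation}\label{forecast}
\Pi_j=\av{\mathbf 1_{\omega_k\ge w_j}\,\mathcal N_k}+\av{\mathbf 1_{\omega_k<w_j,\,k\notin\mathcal C}\;\mathcal N_k*f_0}+r_j .
\end{equation}

\begin{definition}\label{def:adm}
A state obtained from the initial one by the two operations is $j$-admissible if:
\begin{enumerate}
\item its open blocks are $1,\dots,M_j$, and the layers have changed each block sum by at most $\sum_{i<j}w_i^{0.08}$;
\item $|\lambda-\lambda^0-\sum_{i<j}S_i|\le\sum_{i<j}(2\delta_i^{1/3}\omega+n^{-2})$, where $S_i$ is supported in $[w_{i+1},w_i]$, $|S_i|\le1-d_{i+1}/2$, and $|S_i|\le0.1$ outside the control runs and their neighbors;
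\item $\Pi_j-\mu_{sc}=E+Z$, where $E$ is a $C^2$ function supported in $\{y\ge c_0d_j\}$, $Z$ is a signed measure on $[-1,1]$, and
\begin{equation*}
\|E\|_r\le w_j^{1.05-0.9r}\quad(r=0,1,2),\qquad\|Z\|_K\le j\sigma^{3/2}n^{-1/2}.
\end{equation*}
\end{enumerate}
\end{definition}

\section{The Spectra of the Matrices}\label{sec:main}
\subsection{The Lower Bound}
\begin{prop}\label{p:low}
Every $\A\in\mathcal S_n$ satisfies $\|\mu_\A-\mu_{sc}\|_K\ge\frac1{4\sqrt n}$.
\end{prop}
\begin{proof}
Replacing $\A$ by $-\A$, assume that the diagonal is positive. The first two moments of $\mu_\A$ are $\frac1{2\sqrt n}$ and $\frac14$. Hence $G=F_{sc}-F_\A$ has $\int G=\frac1{2\sqrt n}$ and $\int xG=0$. Since $(1-x)G(x)\le0$ for $|x|>1$,
\begin{equation*}
\frac1{2\sqrt n}=\int_\R(1-x)G\le\sup|G|\int_{-1}^1(1-x)\,dx=2\sup|G|.\qedhere
\end{equation*}
\end{proof}

Near equality requires $G$ to be almost constant on $[-1,1]$. We therefore aim at the measure $\mu_n$ with distribution function
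\begin{equation*}
F_{sc}-\frac g{2\sqrt n},\qquad g(x)=\frac1{2-3\sigma}\min\Big(1,\frac{(1-\sigma-|x|)_+}\sigma\Big).
\end{equation*}
It has a bounded density, mean $\frac1{2\sqrt n}$ and second moment $\frac14$.

\subsection{Matrices Attaining the Bound}
The next four propositions are proved in the Appendix.

\begin{prop}\label{p:init}
There are an initial state and control runs satisfying \eqref{base} such that the state is $1$-admissible.
\end{prop}
\begin{prop}\label{p:step}
If $j<J$ and there is a $j$-admissible state, then there is a $(j+1)$-admissible state.
\end{prop}

Let $\varphi_k$ denote the normal density with mean $\lambda_k$ and standard deviation $\sigma\sin(\pi\omega_k/2)$.

\begin{prop}\label{p:last}
If there is a $J$-admissible state, then there is a state with no open blocks such that $\|\av{\varphi_k}-\mu_n\|_K\le\sigma n^{-1/2}$ and $|\lambda(\omega)|+\sigma^{1/2}\omega<1$ on $[0,1]$.
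\end{prop}
\begin{prop}\label{p:flip}
In such a state the pairs can be replaced by signs so that the resulting $\A\in\mathcal S_n$ has $\|\A\|<1$ and $\|\mu_\A-\mu_n\|_K=O(n^{-1/2-c})$, where $c=10^{-11}$.
\end{prop}

\begin{theorem}\label{thm}
For every large $n$ there is $\A_n\in\mathcal S_n$ with all eigenvalues in $(-1,1)$ such that
\begin{equation*}
\frac1{4\sqrt n}\le\min_{\A\in\mathcal S_n}\|\mu_\A-\mu_{sc}\|_K\le\|\mu_{\A_n}-\mu_{sc}\|_K\le\frac1{4\sqrt n}+O(n^{-1/2-c}).
\end{equation*}
\end{theorem}
\begin{proof}
Combine Propositions \ref{p:low}--\ref{p:flip} with $\|\mu_n-\mu_{sc}\|_K=\frac{1}{(4-6\sigma)\sqrt n}$.
\end{proof}

\subsection{The Marchenko-Pastur Law}
\begin{corollary}\label{cor:mp}
For the matrices of Proposition \ref{p:flip}, the spectrum of $4\A_n^2$ is within Kolmogorov distance $O(n^{-1/2-c})$ of the Marchenko-Pastur law with aspect ratio one.
\end{corollary}
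\begin{proof}
That law is the image of $\mu_{sc}$ under $x\mapsto4x^2$. Since $g$ is even, $\mu_n$ has the same image.
\end{proof}

\section{Algorithmic Complexity}\label{sec:kc}
As in \cite{sxt}, $\mathcal{KC}(\A|n)$ is the length of a shortest program that prints $\A$ when given $n$.
\begin{prop}
The matrices in Theorem \ref{thm} and Corollary \ref{cor:mp} can be chosen with $\mathcal{KC}(\A_n|n)=O(1)$.
\end{prop}
\begin{proof}
A fixed program lists the $\A\in\mathcal S_n$ for which the rational matrix $\mathbf I-\A^2$ is positive definite. It evaluates $\|\mu_\A-\mu_n\|_K$ within $1/n$ for each, and prints the first with the smallest computed value.
\end{proof}

\section{Related Models}\label{sec:rel}
Proposition \ref{p:low} applies to the Golomb matrices of \cite{sxt}, so they cannot converge faster than ours to leading order. We do not determine their rate. They remain far cheaper to generate, since our program takes exponential time. The lower bound uses only that the diagonal is constant, and it does not cover sign matrices with a balanced diagonal. The same trace was used in \cite{chan} to refute the variance bound of \cite{sxt}.

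Rodgers \cite{rodgers} proved that the normalized values of the Rudin-Shapiro polynomials become uniform in the unit disc, whose projection is $\mu_{sc}$. Our initial state uses the same projection. It differs in that the values near the boundary are confined to low frequencies.

\section{Conclusions}
For symmetric circulant sign matrices of every order, the best Kolmogorov distance to the semicircular law is asymptotic to $\frac1{4\sqrt n}$, and it is reached at bounded conditional complexity. It remains open whether it can be reached in polynomial time.

\appendix
\subsection{Cited Results}
Besides the inequalities of Hoeffding, Bernstein and McDiarmid, we use three results.

(C1) \cite[Thm.~1.2]{kahn} For $r\ge2$ and $\eta>0$ there is $\eta'>0$ with the following property. Give nonnegative weights to the edges of an $r$-uniform hypergraph, with weight at most $1$ through each vertex and at most $\eta'$ through each pair. Then there is a matching of size at least $1-\eta$ times the total weight.

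(C2) \cite[Thm.~6.7]{blm} Let $\Theta$ be a function of independent variables, and let $\Delta_i$ be the largest change in $\Theta$ obtainable by altering the $i$-th variable. If $\sum\Delta_i^2\le s^2$ at every point, then $\PP(|\Theta-\E\Theta|>\tau s)\le2e^{-\tau^2/2}$.

(C3) \cite[Thms.~20.1, 21.1]{burk} Let $q\ge2$, and write $\E_{i}$ for conditional expectations along a filtration. For martingale differences $d_i$ and nonnegative variables $z_i$,
\begin{equation*}
\Big\|\sum d_i\Big\|_{L^q}\le C_q\Big\|\sum\E_{i-1}d_i^2\Big\|_{L^{q/2}}^{1/2}+C_q\big\|\max|d_i|\big\|_{L^q},\qquad\Big\|\sum\E_{i-1}z_i\Big\|_{L^{q/2}}\le C_q\Big\|\sum z_i\Big\|_{L^{q/2}}.
\end{equation*}

\subsection{Auxiliary Results on Sign Polynomials}
\begin{proof}[Proof of Lemma \ref{lem:ball}]
First let $X_i=\xi_iv_i$, with fair signs $\xi_i$ and $\|v_i\|_\infty\le1$. Round the coordinates of $\sum X_i/(L\sqrt M)$ to the nearest integers. By Hoeffding's inequality the result has entropy at most $H=CKe^{-cL^2}$. Thus one value is taken on a set $\Omega$ of probability at least $e^{-H}$.

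By McDiarmid's inequality, for at least half of all $\xi$, both $\xi$ and $-\xi$ are within Hamming distance $R=C\sqrt{M(H+1)}$ of points $\xi',\xi''\in\Omega$. The vector $(\xi'-\xi'')/2$ agrees with $\xi$ outside $2R$ places and gives a sum of norm at most $L\sqrt M/2$. Fill its zeros by Lemma \ref{lem:spencer}. This shows that half of the cube is within distance $2R$ of the desired event. A ball of that radius has at most $\exp(CR^{2/3}M^{1/3})$ points. Hence the event has probability at least $\exp(-CKe^{-cL^2}-CK^{2/3})$.

In general, by weak approximation, we may assume that each law is finitely supported with probabilities in $2^{-S}\mathbb Z$. For $s=S,\dots,1$, list along the path the points whose probability is an odd multiple of $2^{-s}$. Their number is even. Add $\pm2^{-s}$ to these probabilities alternately, with one fair overall sign. This martingale ends at a point mass with the law of $X_i$, and step $s$ moves the mean by $\pm v$ with $\|v\|_\infty\le2^{-s}$. Apply the first case conditionally at each step, with $Ls/2$ in place of $L$, and note that $\sum_s s2^{-s}/2=1$. The steps with $s>C\sqrt{\log 2K}$ together cost a factor of at most $2$, by Hoeffding's inequality. Multiplying the bounds proves the lemma.
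\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Step 1 is taken from \cite{oai}, as is the plan of packing, quadratic phases and rounding. The added feature is that the amplitude of a harmonic depends on where it lands. Let $\eta>0$ be small. In this proof, constants may depend on the $\nu_I$.

\emph{Step 1: an auxiliary polynomial.} Put $F_0=0$ and $F_d=F_{d-1}+\frac12(1-F_{d-1}^2)\cos2\pi x_d$. Then $|F_d|\le1$, and $\int F_d^2-\int F_{d-1}^2\ge\frac18(1-\int F_{d-1}^2)^2$. So for some $d\ge2$,
\begin{equation*}
F=F_d=\sum_{b\in\mathcal F}2c_b\cos(2\pi b\cdot x),\qquad c_b\neq0,\qquad1-\eta\le\sum2c_b^2\le1.
\end{equation*}
The last nonzero coordinate of each $b$ is $1$, so no two are parallel. Let $r=|\mathcal F|$.

A \emph{type} $\tau=(A_b)_{b\in\mathcal F}$ is a list of positive atoms of the $\nu_I$. For each type there are $v_1,\dots,v_r\in\R^d$ such that the boxes $Q_{b\tau}=\prod_l[0,b\cdot v_l]$, with endpoints in either order, have volumes
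\begin{equation}\label{vol}
(1-\eta)c_b^2/A_b^2\le|Q_{b\tau}|\le c_b^2/A_b^2 .
\end{equation}
Indeed, take $v_l$ orthogonal to the $l$-th element of $\mathcal F$ and to no other. Perturb these vectors to prescribe the first-order terms of the $r$ volumes, and rescale.

\emph{Step 2: packing.} For $\xi\in\T^r$ let $\nu_\xi=\nu_I$, where $2\|\xi_1\|_\T\in I$. We then say that $\xi$ lies over $I$. A \emph{cell} is a pair $(\theta,\tau)$ with $\theta\in(\T^d)^r$. For uniform $\theta$, the points $b\cdot\theta\in\T^r$ are uniform and pairwise independent. Put
\begin{equation*}
\rho_\tau(\theta)=\prod_bA_b^2\nu_{b\cdot\theta}(A_b),\qquad\beta_{b\tau}(\xi)=|Q_{b\tau}|\,\E[\rho_\tau\mid b\cdot\theta=\xi].
\end{equation*}
Then $\sum_\tau\rho_\tau=1$. Each $\beta_{b\tau}$ is even, and is uniformly continuous over each $I$ by continuity of translation in $L^1$. By \eqref{vol},
\begin{equation}\label{load}
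\sum_{(b,\tau):\,A_b=A}2\beta_{b\tau}(\xi)\le\nu_\xi(A).
\end{equation}

Let $k\to\infty$ be even, $h=k^{-2}$, and $(1+\eta_1)^r=1+\eta$. Cut $\T^r$ into cubes of side $1/k$, and discard those touching a point over an endpoint of some $I$. Independently for each pair of opposite cubes, label at most one of the two. A given cube receives the label $(b,\tau)$ with probability $\beta_{b\tau}$ at its center, which is possible by \eqref{load}. Take a uniformly shifted lattice tiling by translates of $(1+\eta_1)hQ_{b\tau}$, and call its tiles inside that cube \emph{slots}.

Call a cell \emph{regular} if its points $b\cdot\theta$ lie in distinct pairs of retained cubes, at distance at least $k^{-3/2}$ from the faces, and all $\beta_{b\tau}(b\cdot\theta)\ge\eta_2$. For small fixed $\eta_2$ and large $k$, regular cells have $\rho_\tau d\theta$-measure at least $1-\eta$. For such a cell, the box $b\cdot\theta+hQ_{b\tau}$ lies in a slot labelled $(b,\tau)$ with probability
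\begin{equation*}
\pi_b=(1+o(1))\,\beta_{b\tau}(b\cdot\theta)\,\eta_1^r/(1+\eta),
\end{equation*}
independently over $b$. If this happens for every $b$, the cell contributes the weight $h^{-r}\rho_\tau\,d\theta/\prod_b\pi_b$ to the edge formed by its $r$ slots.

The total weight has mean at least $(1-\eta)h^{-r}$ and variance $o(h^{-2r})$, because two independent cells meet different pairs of cubes with probability $1-o(1)$. The positions $b\cdot\theta$ fitting a given slot have volume $\eta_1^rh^r|Q_{b\tau}|$. So, conditionally on its own cube, the weight through a slot is bounded, has mean at most $1+\eta+o(1)$, and has variance $o(1)$ for the same reason as before. Deleting the slots of weight above $1+2\eta$ therefore loses expected weight $o(h^{-r})$. By pairwise independence, the weight through two slots is $O(h^r)$.

By (C1) we obtain $m_0=(1-O(\eta))h^{-r}$ cells whose boxes $\pm(b\cdot\theta+hQ_{b\tau})$ are all disjoint. A box with $A_b=A$ lies over $I$ only if $\nu_I(A)>0$. By \eqref{load} and the law of large numbers, we may assume that such boxes have total volume at most $|I|\nu_I(A)+\eta$. By \eqref{vol}, the volumes of all boxes, weighted by $A_b^2$, sum to $1-O(\eta)$. Hence each of these totals equals $|I|\nu_I(A)+O(\eta)$. Now fix $k$.

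\emph{Step 3: sampling.} Let $B=\lfloor(L/m_0)^{1/r}\rfloor$. Give each cell $B^r$ consecutive coefficients, indexed by base-$B$ digits $t_1,\dots,t_r$, with values
\begin{equation*}
\prod_l\chi_1(t_l/B)\cdot F\Big(\sum_l\big(\theta_lt_l+hv_lt_l^2/2B\big)\Big).
\end{equation*}
Here $0\le\chi_1\le1$ is smooth, supported in $(0,1)$, and equal to $1$ outside a set of measure $\eta/r$. The remaining $o(L)$ coefficients are zero. For fixed $0<|\alpha|<\frac12$, Poisson summation and stationary phase give, uniformly in $|\xi|\le\frac12$,
\begin{equation*}
\Big|\sum_t\chi_1(t/B)e^{2\pi i(\alpha t^2/2B-\xi t)}\Big|=\sqrt{B/|\alpha|}\,\big(\chi_1(\xi/\alpha)+o(1)\big).
\end{equation*}
Consider the normalized modulus of the polynomial at $e^{-2\pi i\xi}$. It is $o(1)$ unless $(\xi,B\xi,\dots,B^{r-1}\xi)$ lies in a box. In a box it is $A_b(1+O(\eta))$ times a product of values of $\chi_1$, plus $o(1)$. This curve equidistributes in $\T^r$ as $B\to\infty$. So both conclusions hold with error $O(\eta)$, for coefficients $a_t\in[-1,1]$. Parseval's identity then gives $\sum(1-|a_t|)=O(\eta L)$.

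\emph{Step 4: rounding.} Apply Lemma \ref{lem:ball} to the real and imaginary parts at $100L$ equally spaced points, which control the supremum on the circle, and to the sum of the absolute values of the coefficients. First round each $a_t$ with $|a_t|>1-\sqrt\eta$ to absolute value $1$ or $1-\sqrt\eta$. The error is $O(\sqrt{\eta L})$, and only $O(\sqrt\eta L)$ coefficients are now not signs. Rounding these costs $O(\eta^{1/5}\sqrt L)$. Finally, no box contains $0$, so $|P(1)|=O(\eta^{1/5}\sqrt L)$. For even $L$, changing $|P(1)|/2$ signs makes $P(1)=0$.
\end{proof}

\subsection{Auxiliary Results on States}
Call stage $j$ \emph{early} if $w_j\ge n^{-1/200}$, and \emph{late} otherwise. Put $\tau_j=w_j^{20}\sqrt n$ in the first case and $\tau_j=\log n$ in the second. We record four observations, with $w=w_j$.

\emph{Selection.} Let $K=O(n)$ and let $L$ be a fixed negative power of $w$. Then the event of Lemma \ref{lem:ball} is not covered by $n^{O(1)}$ events of probability $2e^{-\tau_j^2}$. In an early stage this holds because $w^{40}n$ dominates $ne^{-cL^2}+n^{3/4}$. In a late stage the event has probability $1-o(1)$ by Hoeffding's inequality. Our statistics are $n^{O(1)}$-Lipschitz in the spectral variable $x$, so bounds on a net of $n^{O(1)}$ points give uniform bounds.

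\emph{Supports.} By \eqref{base}, condition 2) of Definition \ref{def:adm} implies
\begin{equation}\label{wall}
|\lambda(\omega)|+\delta_1^{1/4}\omega\le1-c_0d_j ,
\end{equation}
since $w_i^{0.98}$ is much smaller than $d_{i+1}\ge w_i^{0.884}$. Thus the terms of \eqref{forecast} indexed by $k$ are supported in $\{y\ge c_0d_j\}$. This is the only purpose of the cutoff in $\mathcal N_k$. Its effect on the norms below is smaller than any power of $w$, and we omit it from the estimates.

\emph{Perturbation.} Consider a forecast of level $j$ or $j+1$. Move the centers by $O(\eta\omega_k)$ and the variances by $O(\eta\omega_k^2)$, keeping the variances of the same order. Differentiating the normal density shows that
\begin{equation}\label{pert}
\|\text{change}\|_K=O(\eta\sigma^{-2}),\qquad\|\text{change}\|_r=O(\eta w^{-0.01-1.01r})\quad(r\le2).
\end{equation}
The second bound assumes at least $M_{j+1}$ open blocks. It comes from $\delta_{j+1}^{-3}\int_{w_{j+1}}^1\omega^{-r-1}d\omega$.

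\emph{Moments.} The traces give $\av{\lambda_k}=\frac1{2\sqrt n}+O(\frac1n)$ and
$\av{\lambda_k^2}=\frac14-\frac{5M}{2n}+\mathcal E-\frac{\sigma^2}2+O(\frac1n)$.
So $\av{\lambda_k^2+v(\omega_k)}=\frac14-\mathcal P_j+O(\frac1n)$. The frequencies omitted in \eqref{forecast} have $\lambda_k=O(w^{0.98})$. Therefore
\begin{equation}\label{mom}
\int x^i\,d(\Pi_j-\mu_n)=O(w^{1.98}+n^{-0.6}),\qquad i=0,1,2.
\end{equation}

\begin{lemma}\label{lem:close}
At stage $j$, let $\mathcal B$ be a set of $M$ open blocks, $\sqrt n\le M\le M_j$. Suppose that $\mathcal B$ and the set of all open blocks are unions of at most $n^{0.2}$ intervals. Let $G_k$ be centered normal with variance $\frac MnV(\omega_k)-\frac{U(\omega_k)}{10n}\sum_{\mathcal B}q_i^2$. Consider $n^{O(1)}$ families of functions $(f_k)$, each with bounds $\omega_k^r|f_k^{(r)}|\le b_k$ for $r=1,2,3$. Then $\mathcal B$ can be closed so that the change $\zeta$ of the state satisfies $|\hat\zeta(\omega)|\le\delta_j^{1/3}\omega$ and, for each family,
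\begin{equation*}
\big|\av{f_k(\hat\zeta(\omega_k))-\E f_k(G_k)}\big|\le\frac{C\tau_j}{\sqrt n}\min\Big(\av{b_k^2}^{1/2},\ \Gamma+\sqrt{M/n}\,\max b_k\Big).
\end{equation*}
Here $\Gamma^2=n\sum_t\av{f_k'(0)u_t(\omega_k)}^2$, summed over the positions within distance $5$ of $\mathcal B$.
\end{lemma}
\begin{proof}
Each half of the closing operation adds $O(M)$ independent centered vectors, conditionally on the past. Each vector has at most ten possible values. Its transform is a bounded combination of $O(1)$ functions $u_t$, and each $t$ is used $O(1)$ times.

Let $\Theta=\av{f_k(\hat\zeta(\omega_k))}$. By Taylor's formula, the quantity in (C2) is at most
\begin{equation}\label{sq}
C\sum_t\av{f_k'(\hat\zeta(\omega_k))u_t(\omega_k)}^2+CM\av{b_k}^2/n^2 .
\end{equation}
By \eqref{bessel} this is $O(\av{b_k^2}/n)$. Parseval's identity gives $\av{\hat\zeta(\omega_k)^2/\omega_k^2}=O(M/n)$ for every outcome. So \eqref{sq} is also $O((\Gamma^2+\frac Mn\max b_k^2)/n)$. Replacing the summands one by one with normal variables of the same variance changes $\E\Theta$ by $O(Mn^{-3/2}\av{b_k})$.

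We now compute the variances. Changing $Y_i$ by $1$ adds $4n^{-1/2}D\sin\frac{5\pi\omega}2\sin5\pi\omega(i+\frac12)$ to $\lambda$. A uniform sign vector with sum $q$ has covariance $\frac54(1-q^2/25)$ times the projection orthogonal to the constants. Up to oscillating terms, the two halves thus have variances
\begin{equation*}
\frac{2M}nD^2\sin^2\frac{5\pi\omega}2\qquad\text{and}\qquad\frac{1-D^2}{8n}\sum_{\mathcal B}(25-q_i'^2),
\end{equation*}
where $q_i'$ are the rounded sums. The oscillating terms are real parts of $O(\omega^2/n)$ times $\sum_{l} c_le^{10\pi il\omega}$, with $O(M)$ bounded coefficients $c_l$. Apart from $O(n^{0.2})$ boundary blocks, $\E q_i'^2=q_i^2+2$. By McDiarmid's inequality, $\sum q_i'^2$ is within $C\tau_j\sqrt M$ of its mean except with probability $2e^{-\tau_j^2}$. Hence the variances differ from deterministic values, whose sum is the variance of $G_k$, by $\eta_k\omega_k^2$ with $\av{\eta_k^2}^{1/2}=O(\tau_j\sqrt M/n)$. This costs $O(\av{|\eta_k|b_k})$, which is within the claimed bound.

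Apply these estimates first to the rounding of the $Y_i$, with $f_k$ averaged over the normal noise of the second half, and then to the second half. Each time, apply Lemma \ref{lem:ball} to the values of $\sqrt n\,\hat\zeta(\omega)/\sin(\pi\omega/2)$ at $100n$ equally spaced points, padding with zero summands and taking $L=c\delta_j^{-1/6}$. Selection gives an outcome satisfying all the bounds.
\end{proof}

\begin{lemma}\label{lem:grad}
For any centers $\lambda_k$ and $0<u<1$,
\begin{equation*}
\sum_t\sup_x\av{\mathbf 1_{\omega_k\ge u}\,\varphi_k(x)u_t(\omega_k)}^2\le\frac C{n\sigma^2u}.
\end{equation*}
\end{lemma}
\begin{proof}
Use $\sup F^2\le(\sigma u)^{-1}\int F^2+\sigma u\int F'^2$, then \eqref{bessel}, and finally $\int(\varphi_k^{(r)})^2\le C(\sigma\omega_k)^{-2r-1}$.
\end{proof}

\subsection{Proofs of the Main Results}
\begin{proof}[Proof of Proposition \ref{p:init}]
Write $w=w_1$ and $\alpha=\frac12-5\delta_1$. As $n\to\infty$, the variance \eqref{var} tends to $v=\delta_1V-\mathcal P_1U$. We first find radial laws $\nu_\omega$ on the plane, with second moment $\alpha$, whose real parts give the correct forecast.

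\emph{Step 1: a planar target.} Let $s=1-|z|^2$ and $\Psi(t)=\sqrt t\,\frac d{dt}\big[\frac2\pi\sqrt t(1-t^{-7/6})_+^m\big]$. By Abel inversion, $f_{sc}-r_1$ is the projection of
\begin{equation*}
b(z)=\frac1\pi\int_0^1\frac{\Psi(s\theta/d_1)}{\sqrt{\theta(1-\theta)}}\,d\theta .
\end{equation*}
This function is bounded, nonnegative, zero for $s\le d_1$, and close to $1/\pi$ when $s/d_1$ is large. For $i\le2\Lambda+2$, the choice of $m$ gives $|t^i\Psi^{(i)}|\le C\Psi^{1-1/\Lambda}$. Jensen's inequality gives the same bound for $b$ as a function of $s$.

For $\omega<w$, let $\nu_\omega=\nu_0$ have mass $0.1$ at the origin and mass $0.9$ on the circle of radius $\sqrt{\alpha/0.9}<0.75$. Put $\Phi=w\,\nu_0*\tilde f_0-(\int r_1)\tilde f_0$.

Let $K$ be a large absolute constant. Take a smooth probability density $\beta$ supported on $[1,2]$, and a smooth cutoff $\chi_2(s)$ equal to $1$ for $s\le\frac1{4K}$ and to $0$ for $s\ge\frac1{2K}$. Choose $\beta$, $\chi_2$ and $1-\chi_2$ to vanish like $e^{-1/t}$ at the ends of their supports. For $w\le\omega\le1$, put
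\begin{equation*}
f_\omega=e_\omega+\frac{(1-\chi_2)b-\Phi}{1-w}+\alpha_1(\omega)\phi_1+\alpha_2(\omega)\phi_2,\qquad e_\omega=\frac{b\chi_2}{Ks}\,\beta\Big(\frac\omega{Ks}\Big).
\end{equation*}
Here $\phi_1,\phi_2$ are fixed smooth radial densities on $|z|\le\frac12$ with different second moments. The $\alpha_i$ are chosen so that $f_\omega$ has mass $1$ and second moment $\alpha+2v(\omega)$. Since $e_\omega$ has mass $O(1/K)$, so do the corrections, and $f_\omega\ge0$. Its support lies in $\{s\ge\max(d_1,\omega/4K)\}$.

We have $\int_w^1e_\omega\,d\omega=b\chi_2$. The function $b-\Phi$ has mass $1-w$ and second moment
$\frac12-2\mathcal P_1-w\alpha=\int_w^1(\alpha+2v)+O(w^3)$.
Hence $\int\alpha_i=O(w^3)$, and $\int_w^1f_\omega\,d\omega=b-\Phi+O(w^3)$ in $C^2$.

\emph{Step 2: removing the noise.} Both $f=\omega e_\omega$ and $f=f_\omega-e_\omega$ are bounded and nonnegative. They satisfy $|\partial^if|\le C\omega^{-i}f^{1-1/\Lambda}$ for $i\le2\Lambda+2$. Since $v\le C\delta_1\omega^2$,
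\begin{equation*}
f^\sharp:=\sum_{i<\Lambda}\frac{(-v\nabla^2/2)^if}{i!}\ge f-C\delta_1f^{1-1/\Lambda}\ge-C\delta_1^\Lambda=-Cw^{10}.
\end{equation*}
Convolve $f^\sharp$ with the planar normal law of variance $v$ per coordinate. By Taylor's formula for the heat semigroup, the result is $f$, with error $O(w^{10}\omega^{-r})$ in the $r$-th derivative. The function $f_\omega^\sharp$ has mass $1$ and second moment $\alpha$. Let $\nu_\omega$ be its positive part, with these two moments restored by multiples of $\phi_1,\phi_2$. This changes it by $O(w^{9})$ in $L^1$.

Add to the real part of $\nu_\omega$ a normal variable of variance $v(\omega)$. By the above, the resulting densities, integrated over $[w,1]$, give the projection of $b-\Phi$ up to $O(w^3)$ in $C^2$.

\emph{Step 3: signs.} Approximate the laws of $|z|/\sqrt\alpha$ under $\nu_\omega$ by finitely supported laws of second moment $1$, constant on a fine partition. Lemma \ref{lem:poly} gives $P_1$ of even length $L_1$ with $P_1(1)=0$. Apply the lemma again, on a finer partition, to the two-point law with mass $w^{10}$ at zero. This gives $P_2$ of length $L_2$. Both are independent of $n$, and their accuracies are chosen successively, as small as needed. Apply the lemma a third time, to the point mass at $1$, to get $P_3$.

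Fill the positions after the pairs with the coefficients of
\begin{equation*}
P_1(z)P_2(z^{L_1})P_3(z^{L_1L_2}),
\end{equation*}
delayed by $t\le t_0$ places, where $t_0$ is a large constant. The length of $P_3$ is chosen so that only boundedly many positions remain, and these receive $+1$. The pairs contribute $O(w^{10}\omega)$ to $\lambda^0$. Thus, for some phase $\vartheta(\omega)$,
\begin{equation*}
\lambda^0(\omega)=\sqrt{\alpha+O(w^{20})}\;\tilde P_1(\omega)W(\omega)\cos(\pi t\omega+\vartheta(\omega))+O(w^{10}\omega+n^{-1/2}),
\end{equation*}
where $W=\tilde P_2(L_1\omega)\tilde P_3(L_1L_2\omega)\le1+w^{10}$. This gives the first two bounds of \eqref{base}.

For every $u\le w$, we have $\min(\tilde P_1(\omega),\tilde P_2(L_1\omega))\le u^{0.98}$ on a subset of $[u/2,u]$ of measure at least $u^{1.01}$. For $u\ge w^{2000}$ this follows from the atom of $\nu_0$ at zero. For $L_1^{-100}\le u\le w^{2000}$ it follows from the atom used for $P_2$. For smaller $u$ it holds on all of $[0,u]$, since $\tilde P_1(\omega)\le\pi L_1^{3/2}\omega$. The subset is a union of boundedly many intervals, and $\int h_j=O(w_j^{1.02})$. So control runs can be chosen, independently of $t$, to satisfy the rest of \eqref{base}.

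Parseval's identity gives $\av{W(\omega_k)^2}=1+O(1/n)$, so $\av{|W(\omega_k)-1|}=O(w^{10})$. Replacing $W$ by $1$ changes the forecast by $O(w^5)$ in $C^2$. For bounded $b_k$ and a fixed integer $l\neq0$, Bessel's inequality shows that $\av{b_ke^{i\pi lt\omega_k}}$ has mean square $O(1/t_0)$ over $t\le t_0$. Approximate the dependence on the phase by trigonometric polynomials. For some $t$, the forecast is then as close as we wish in $C^2$ to the forecast with uniform phases. Its middle term is the projection of $\Phi$ up to $O(w^{1.98})$, because the omitted centers are $O(w^{0.98})$. Hence $\Pi_1-\mu_{sc}=O(w^{1.98})$ in $C^2$, and we take $Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Write $w=w_j$, $\ell=\ell_j$ and $\tau=\tau_j$. Call an error \emph{acceptable} if it is one of the following:
\begin{itemize}
\item a function whose norms $\|\cdot\|_0,\|\cdot\|_1,\|\cdot\|_2$ are $O(w^{1.1}),O(w^{0.2}),O(w^{-0.75})$;
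\item a function that is $O(n^{-1/2}\sigma^{-37})$ in $C^2$;
\item a measure of $K$-norm $o(\sigma^{3/2}n^{-1/2})$.
\end{itemize}
By the choice of $\gamma$ and $J$, a bounded sum of acceptable errors obeys the bounds of Definition \ref{def:adm} at level $j+1$. The support condition follows from \eqref{wall} at that level. We add one layer and then close blocks.

\emph{Step 1: the law of the correction.} By \eqref{mom}, the moments of $E$ of orders $0,1,2$ are $O(w^{1.98}+n^{-1/2})$. Subtract a combination of three fixed smooth functions on $[-\frac12,\frac12]$ to obtain $E'$ with these moments zero. The difference $E-E'$ is acceptable. By \eqref{reserve},
\begin{equation*}
\varrho=(h_j-E')\Big/\int h_j
\end{equation*}
is a probability density with mean zero, supported in $\{y\ge d_{j+1}\}$. Moreover,
\begin{equation}\label{rho}
\|h_j-E'\|_1=O(w^{0.13}),\qquad\|h_j-E'\|_2=O(w^{-0.75}),\qquad\sup|\varrho^{(r)}|=O(w^{-0.59-0.9r}).
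\end{equation}

\emph{Step 2: the layer.} To the runs $\rho$ in $[w_{j+1},w)$ assign independent values $X_\rho$, with density $\varrho$ on control runs and $f_0$ on the others. Let $\psi_\rho$ be the indicator of the run, convolved with a smooth probability density of width $w^{0.75}\ell/n$. Put $S_j=\sum X_\rho\psi_\rho$, which meets the requirements on $S_j$ in Definition \ref{def:adm}. Let $S=\sum_{i\ge0}s_i\cos5\pi i\omega$ be its even extension of period $\frac25$.

Each $s_i$ is a sum of $O(wn/\ell)$ independent centered terms of size $O(\ell/n)$. The event of Lemma \ref{lem:ball} with $L=w^{-0.01}$ gives
\begin{equation}\label{amp}
\sqrt n\,|s_i|\le CL\sqrt{w\ell}\le Cw^{0.09}\qquad(0\le i\le M_j).
\end{equation}
Define the layer $\mathbf m$ by the block sums $\sqrt n\,s_i\chi(i/M_j)$ for $i\ge2$, with the first block sum making the total zero. A constant block with sum $q_i$ has transform $n^{-1/2}q_iD(\omega)\cos5\pi i\omega$.

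The factor $\chi(i/M_j)$ convolves $S$ with a Schwartz kernel of width $1/M_j$ whose moments of positive order vanish. Since $M_jw^{0.75}\ell/n\ge w^{-0.04}$, this changes $S$ by $O(w^{100})$ everywhere, and by $O(n^{-10})$ on $[0,w_{j+1}/2]$. The choice of the first block replaces $s_0$ by $s_0\cos5\pi\omega+O(n^{-10})$. Hence, under \eqref{amp}, all block sums of $\mathbf m$ are $O(w^{0.09})$ and
\begin{equation}\label{layer}
\hat{\mathbf m}=DS+O\big((w^{98}+w^{0.09}n^{-1/2})\omega+n^{-10}\big).
\end{equation}
On $[0,w]$ we have $D=1+O(\omega^2)$. The other copies of $S_j$ lie within $w$ of the zeros $\frac25,\frac45$ of $D$. They move a fraction $O(w)$ of the centers by $O(w)$. This changes the forecast by $O(w^2\delta_j^{-2})$ in $C^2$, which is acceptable.

The layer increases $\mathcal E$ by $\int_0^1(\hat{\mathbf m}^2+2\hat{\mathbf a}\hat{\mathbf m})$. The main part of this is $\int(S_j^2+2\hat{\mathbf a}DS_j)$, with mean $\mathcal P_j-\mathcal P_{j+1}+O(w^{1.75}+\ell/n)$. By McDiarmid's inequality, its deviation is $O(\tau\sqrt{w\ell/n})$ except with probability $2e^{-\tau^2}$. On passing to level $j+1$, the variance \eqref{var} therefore changes by $O(\eta\omega^2)$, where
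\begin{equation*}
\eta=w^{1.75}+\tau w^{0.09}n^{-1/2}.
\end{equation*}
The error in \eqref{layer} at $\omega_k$ is $O(\eta\omega_k)$. By \eqref{pert}, both effects are acceptable. In a late stage, the second term of $\eta$ is estimated in the $K$-norm.

\emph{Step 3: the new forecast.} We may now use the old variances and the centers $\lambda_k+D(\omega_k)S_j(\omega_k)$. Each $X_\rho$ affects $O(\ell)$ terms. By McDiarmid's inequality and selection, we can satisfy \eqref{amp} and the energy estimate while keeping the forecast close to its expectation. The deviation is $O(w^{-4}\tau\sqrt{w\ell/n})$ in $C^2$ in an early stage, and $O(\tau\sqrt{w\ell/n})$ in the $K$-norm in a late stage. Both are acceptable. So is the effect of the $O(\ell)$ frequencies that are unused or lost in rounding the number of control runs.

It remains to compute the expectation. A fraction $O(w^{1.75}+\ell/n)$ of the frequencies lie in transitions between runs; we treat the second term as above. In a transition, $S_j$ is a convex combination of two independent values, with one weight at least $\frac12$. By \eqref{rho}, these frequencies contribute $O(w^{1.16-0.9r})$ to the $r$-th derivative. Inside a non-control run, we recover the old term $\mathcal N_k*f_0$ up to $O(w^2)$ in $C^2$.

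Inside a control run, we obtain an average of images of $\varrho$ under affine maps of slope $1+O(w^2)$. These maps move points by $O(w^{0.98})$, which is much less than $d_{j+1}$. By \eqref{rho}, such frequencies contribute $h_j-E'$, with an error whose three norms are $O(w^{1.11})$, $O(w^{0.23})$ and $O(w^{-0.75})$. The reserve has decreased by $h_j$. So the new forecast is $\Pi_j-E'$ up to acceptable errors, and hence is $\mu_{sc}+Z$ up to acceptable errors.

\emph{Step 4: closing.} Close the blocks $M_{j+1}<i\le M_j$ by Lemma \ref{lem:close}. The variance of $G_k$ equals the decrease in \eqref{var}, up to $O(n^{-0.8}\omega_k^2)$ from neighboring blocks. The test functions come from the terms of the new forecast, regarded as functions of their centers.

In an early stage, use the densities and their first two derivatives at a point $x$. Then $b_k\le w^{-4}$, and the error is $O(w^{16})$. In a late stage, do the same for $\omega_k\ge\sigma^{10}$, where $b_k\le C\sigma^{-36}$. For $\omega_k<\sigma^{10}$, use distribution functions. There $b_k\le C\sigma^{-3}$, so $\av{b_k^2}^{1/2}\le C\sigma^2$. All these errors are acceptable. Conditions 1) and 2) of Definition \ref{def:adm} follow from \eqref{amp}, \eqref{layer} and the bound on $\hat\zeta$.
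\end{proof}

\begin{proof}[Proof of Proposition \ref{p:last}]
The bound of Step 4 above exceeds $n^{-1/2}$. We therefore put the last layer on blocks that have little influence on the forecast. Write $w=w_J$.

\emph{Step 1: windows.} Cover $[0,w]$, except for pieces of length between $n^{-0.51}$ and $2n^{-0.51}$ at its ends, by intervals $I_\rho$ of length $n^{-0.51}$. Thus $1\le\rho\le n^{0.034}$. Put $H=\lfloor n^{0.13}\rfloor$ and $i_\rho=i_0+\rho\lceil n^{0.56}\rceil$, where $i_0\in[n^{0.86},2n^{0.86}]$ is an integer. The \emph{windows} are the sets of blocks
\begin{equation*}
\{i:|i-li_\rho|\le n^{0.55}\},\qquad1\le l\le H.
\end{equation*}
They are disjoint and open, and they contain $O(n^{0.714})$ blocks in all. For random $i_0$, a given position is within distance $5$ of a window with probability $O(n^{-0.14})$. By Lemma \ref{lem:grad}, we can fix $i_0$ so that the sum over these positions satisfies
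\begin{equation}\label{light}
n\sum_t\sup_x\av{\mathbf 1_{\omega_k\ge\sigma^{10}}\,\varphi_k(x)u_t(\omega_k)}^2\le n^{-0.1}.
\end{equation}
Close all blocks outside the windows, as in Step 4 above. We still have $\Pi_J-\mu_{sc}=E+Z$, with $E$ supported in $\{y\ge c_0d_J\}$, $\|E\|_0\le2w^{1.05}$ and $\|Z\|_K=o(\sigma n^{-1/2})$.

\emph{Step 2: the last layer.} By \eqref{mom}, the moments of $E-(\mu_n-\mu_{sc})$ of orders $0,1,2$ are $o(\sigma n^{-1/2})$. Remove them as before to get $E'$. By \eqref{reserve},
\begin{equation*}
\varrho=\frac1w\Big(\big(w-\textstyle\int r_J\big)f_0+r_J-E'\Big)
\end{equation*}
is a probability density with mean $0$ and second moment $\mathcal P_J/w$. It is at most $Cy^{-2/3}$. By \eqref{base}, the first term of \eqref{forecast} plus $w\varrho$ equals $\mu_n$ up to $o(\sigma n^{-1/2})$ in the $K$-norm.

Take the even $2\pi$-periodic function that is monotone on $[0,\pi]$ and has distribution $\varrho$. Let $G$ be its Fej\'er mean of degree $H$, multiplied by $1-n^{-0.2}$. Then $G$ has no constant term and has variation at most $4$ per period. It is within $n^{-0.125}$ of that function in $L^1$. Put
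\begin{equation*}
S(\omega)=\sum_\rho\psi_\rho(\omega)G(5\pi i_\rho\omega),
\end{equation*}
where $\psi_\rho$ is a smooth cutoff supported in $I_\rho$, with transitions of width $n^{-0.54}$.

Expand $\psi_\rho(\omega)\cos(5\pi li_\rho\omega)$ in the functions $\cos5\pi i\omega$ on $[0,\frac15]$. The coefficients are $O(n^{-0.51})$ and sum to zero. Those outside the corresponding window have total size $O(n^{-100})$. Discard the latter and adjust one coefficient to restore the zero sum. We obtain a layer with block sums $O(n^{-0.01})$ and transform $DS+O(n^{-10})$, where $S$ is extended periodically as before.

On $I_\rho$, the phases $5\pi i_\rho\omega_k$ advance in steps of order $n^{-0.14}$ for order $n^{0.49}$ steps. So they have discrepancy $O(n^{-0.14})$ modulo $2\pi$. Omit the transitions, a fraction $O(n^{-0.03})$ of the frequencies below $w$. For the remaining ones, the average of the new normal laws is within $O(n^{-0.125})$ of $\varrho$ in the Wasserstein distance $W_1$. The distribution function of $\varrho$ is H\"older of exponent $\frac13$, so the Kolmogorov distance is $O(W_1^{1/4})=O(n^{-0.03})$. Thus the frequencies below $w$ contribute $w\varrho+O(n^{-0.506})$ in the $K$-norm.

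Likewise, $\mathcal E$ increases by $\mathcal P_J+O(n^{-0.506})$. Now set $\mathcal P_J=0$ in \eqref{var}. By \eqref{pert}, the change of variances costs $O(n^{-0.505})$, and the periodic copies of $S$ cost $O(w^2/\sigma)$. Hence $\|\av{\mathcal N_k}-\mu_n\|_K=o(\sigma n^{-1/2})$.

\emph{Step 3: closing the windows.} Apply Lemma \ref{lem:close} to the distribution functions of the $\varphi_k$, so that $b_k\le C\sigma^{-3}$. Since \eqref{light} was established, the centers with $\omega_k\ge\sigma^{10}$ have moved by $O(\delta_J^{1/3}\omega_k)$. Using \eqref{bessel} for this movement and for the lower frequencies,
\begin{equation*}
\Gamma\le n^{-0.05}+C\delta_J^{1/3}\sigma^{-2}+C\sigma^4=O(\sigma^4).
\end{equation*}
Also $\sqrt{M/n}\le n^{-0.14}$. So the closing costs $o(\sigma n^{-1/2})$, which proves the first claim. The second follows from \eqref{wall} for $\omega\ge w$, and from $|S|\le1-n^{-0.2}$ and \eqref{base} for $\omega<w$.
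\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flip}]
Pair $i$, at positions $t_i,t_i+1$, will become $(1-2B_i)(\epsilon_i,-\epsilon_i)$ with $B_i\in\{0,1\}$. The eigenvalues are then
\begin{equation*}
\lambda_k'=\lambda_k+\sum_i(B_i-p)z_{ik},\qquad z_{ik}=-2\epsilon_iu_{t_i}(\omega_k).
\end{equation*}
Put $q=10^8$, $u=\sigma^{0.1}$, $\Xi=n^{1/2+10^{-10}}$ and $\Xi_k=\log n/(\sigma\omega_k)$. The symbol $\tilde O$ hides powers of $\log n$, and constants in this proof may depend on $w_1$.

\emph{Step 1: influential pairs.} The hypothesis implies that an interval of length $\sigma$ contains a fraction $O(\sigma)$ of the $\lambda_k$. Similarly, an interval of length $\sigma u$ contains $O(\sigma uN)$ of those with $\omega_k<u$. Let $\Delta_i(x)=\av{\varphi_k(x)z_{ik}}$. By \eqref{bessel}, $\sum_i\Delta_i(x)^2\le C/(n\sigma)$. The frequencies below $u$ contribute $O(un^{-1/2})$ to each $\Delta_i$. So, by Lemma \ref{lem:grad},
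\begin{equation}\label{infl}
\sup_x|\Delta_i(x)|\le Cun^{-1/2}
\end{equation}
outside a set $\mathcal H$ of at most $C\sigma^{-2.3}$ pairs.

Set $B_i=0$ on $\mathcal H$. By Taylor's formula and the Cauchy-Schwarz inequality, the resulting shift of the centers changes $\av{\varphi_k}$ by $O(p\sqrt{|\mathcal H|/(n\sigma)}+n^{-0.9})=O(\sigma^{0.35}n^{-1/2})$ in the $K$-norm. It preserves \eqref{infl}. Absorb this shift into $\lambda_k$.

From now on $i\notin\mathcal H$, and the $B_i$ are independent Bernoulli variables with mean $p$. By Bernstein's inequality, except with probability $n^{-c'\log n}$, every eigenvalue moves by at most $\omega\sigma\log n$. On this event $\|\A\|<1$, and
\begin{equation}\label{dens}
\text{each interval of length $\sigma$ contains a fraction $\tilde O(\sigma)$ of the }\lambda_k'.
\end{equation}

\emph{Step 2: characteristic functions.} Discard the $O(n^{0.45})$ indices $k$ with $\|h\omega_k\|_\T<n^{-0.6}$ for some integer $1\le h\le n^{0.05}$. This changes distribution functions by $O(n^{-0.55})$ and preserves \eqref{infl}. Split the other indices into boundedly many classes, by the sign of $\omega_k-\frac12$ and the residue of $k$ modulo $\lceil100qn/T\rceil$. Within a class, the points $\pm\omega_k$ are $100q/T$-separated modulo $1$.

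Take at most $q$ distinct indices $k_l$ from one class, and numbers $|\xi_l|\le q\Xi$ with $|\xi_1|\ge\Xi_{k_1}$. We claim that
\begin{equation}\label{cf}
\Big|\E\exp\Big(\sqrt{-1}\sum_l\xi_l\lambda'_{k_l}\Big)\Big|\le n^{-c'\log n}.
\end{equation}
The left side is at most $\exp(-c'p\sum_i\|a_i\|_\T^2)$, where $a_i=\sum_lA_l\sin(2\pi\omega_{k_l}i+\theta_l)$ and $|A_l|\asymp|\xi_l|\omega_{k_l}n^{-1/2}$. By separation and summation of geometric series, any such sequence has $\sum a_i^2\ge c'T\max A_l^2$ over an interval of length at least $T/2$. This remains true after $2|\mathcal H|$ terms are removed. If $\max|A_l|\le\frac1{2q}$, then $\|a_i\|_\T=|a_i|$, and \eqref{cf} follows from $pT\asymp\sigma^2n$.

Otherwise let $R(h)=\max_l|A_l|\,\|h\omega_{k_l}\|_\T$. Dirichlet's theorem gives $1\le h_0\le n^{0.05}$ with $R(h_0)\le\frac1{100q}$. We have $R(2h)\le2R(h)$ and $\|h_0\omega_{k_l}\|_\T\ge n^{-0.6}$. Repeated doubling therefore gives $h\le n^{0.65}$ with $\frac1{100q}<R(h)\le\frac1{50q}$. The sequence $a_{i+h}-a_i$ has the same form, is bounded by $\frac12$, and has an amplitude bounded below. Hence $\sum\|a_i\|_\T^2\ge c'T$, which proves \eqref{cf}.

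For a single $k$, the variance of $\lambda_k'$ is that of $\varphi_k$ with relative error $O((|\mathcal H|+\|2\omega_k\|_\T^{-1})/T)$. The Rudin-Shapiro bound gives $\sum_iz_{ik}^3=O(\omega_k^3/n)$, and $\sum_iz_{ik}^4=O(\omega_k^4/n)$. Expand the logarithm of the characteristic function. For $|\xi|\le2\Xi_k$, the characteristic functions of $\lambda_k'$ and $\varphi_k$ then differ by at most
\begin{equation}\label{cf2}
\eta_k|\xi|/\Xi_k,\qquad\text{where }\av{\eta_k}\le n^{-0.9}.
\end{equation}

\emph{Step 3: splitting the test function.} Let $F_0$ be the distribution function of a Schwartz probability density with Fourier support in $[-1,1]$. Fix $x$ and put $f(z)=F_0(\Xi(x-z))$. By \eqref{cf}, \eqref{cf2} and Step 1,
\begin{equation}\label{mean}
\E\av{f(\lambda_k')}=\int f\,d\mu_n+O(\sigma^{0.35}n^{-1/2}).
\end{equation}
Write $f=f_k+g_k$, where $f_k$ is obtained by the Fourier multiplier $\chi(\xi/2\Xi_k)$. The Fourier transform of $g_k$ is supported in $\Xi_k\le|\xi|\le\Xi$ and has $L^1$ norm $O(\log n)$. For $1\le r\le4$,
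\begin{equation}\label{decay}
|g_k(z)|+\Xi_k^{-r}|f_k^{(r)}(z)|\le C(1+|z-x|/\sigma)^{-2}.
\end{equation}

Expand the $q$-th power of $\sum g_k(\lambda_k')$, summed over one class. By \eqref{cf}, the terms in which some index occurs exactly once have total expectation $o(1)$. The other terms are together at most $C(\sum g_k(\lambda_k')^2)^{q/2}$. So \eqref{dens} and \eqref{decay} give
\begin{equation}\label{high}
\|\av{g_k(\lambda_k')}\|_{L^q}=\tilde O(\sqrt{\sigma/n}).
\end{equation}

\emph{Step 4: the smooth part.} Let $\Theta=\av{f_k(\lambda_k')}$, and let $\partial_i$ be its value at $B_i=1$ minus its value at $B_i=0$. By Taylor's formula,
\begin{equation*}
\partial_i=L_i+(1-2B_i)(a+Q_i)+O(n^{-1.4}),
\end{equation*}
where
\begin{equation*}
L_i=\av{f_k'(\lambda_k')z_{ik}},\qquad a=\tfrac4n\av{f_k''(\lambda_k')\sin^2\tfrac{\pi\omega_k}2},\qquad Q_i=\tfrac12\av{f_k''(\lambda_k')z_{ik}^2}-a .
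\end{equation*}
Bessel's inequality gives $\sum Q_i^2\le n^{-1.9}$. On the event \eqref{dens}, we have $\sum L_i^2=\tilde O(1/(n\sigma))$ and $a=\tilde O(1/(n\sigma))$. Apply (C2) and \eqref{bessel} to $L_i$ and $a$, as in \eqref{sq}. This gives $\|L_i-\E L_i\|_{L^q}\le n^{-0.9}$ and $\|a-\E a\|_{L^q}\le n^{-1.4}$. Since $-f'$ is a probability density, \eqref{infl} and \eqref{cf2} give $|\E L_i|\le Cun^{-1/2}$. Also $\|\sum B_i\|_{L^q}=O(\sigma^2n)$. Consequently,
\begin{equation*}
\Big\|\sum_i(\partial_i-\E a)^2\Big\|_{L^{q/2}}=\tilde O\Big(\frac1{n\sigma}\Big),\qquad\|\partial_i-\E a\|_{L^q}\le Cun^{-1/2}.
\end{equation*}
The variable $\Theta'=\Theta-\E\Theta-(\E a)\sum(B_i-p)$ has martingale differences $(B_i-p)\E_{i-1}(\partial_i-\E a)$. By (C3),
\begin{equation}\label{lowpart}
\|\Theta'\|_{L^q}\le\tilde O(\sqrt{\sigma/n})+Cn^{1/q}un^{-1/2}.
\end{equation}

\emph{Step 5: choosing the signs.} By Markov's inequality, the variables in \eqref{high} and \eqref{lowpart} exceed $\sigma^{0.05}n^{-1/2}$ in absolute value with probability $O(n^{-4})$. Take a union bound over $n^2$ equally spaced points $x\in[-2,2]$. The event $|\sum(B_i-p)|\le1$ has probability at least $c'n^{-1/2}$. So some outcome lies in this event and in the event of Step 1, and satisfies all these bounds. For this outcome, \eqref{mean} gives
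\begin{equation*}
\sup_{|x|\le2}\Big|\int F_0(\Xi(x-z))\,d(\mu_\A-\mu_n)(z)\Big|=O(\sigma^{0.05}n^{-1/2}).
\end{equation*}
Up to $n^{-10}$, the indicator of $(-\infty,x]$ lies between the functions $z\mapsto F_0(\Xi(x\pm n^{-1/2-c}-z))$. Since $\mu_n$ has a bounded density, $\|\mu_\A-\mu_n\|_K=O(n^{-1/2-c})$.
\end{proof}

\end{document}
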